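# Hendry's conjecture holds for 3-tough chordal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hendry conjectured that every Hamiltonian chordal graph is cycle extendable. Lafond and Seamone disproved this and asked whether it becomes true under a toughness assumption. We answer their question affirmatively. In a 3-tough chordal graph, every non-Hamiltonian path can be extended by one vertex without changing its ends. In particular, such graphs are fully cycle extendable. The constant 3 cannot be lowered below 7/4, even for Hamiltonian strongly chordal graphs. We also show that the toughness of a chordal graph can be computed in polynomial time.

## 1. Introduction

Graphs are finite and simple. A graph is *chordal* if it has no induced cycle of length at least four. Write $\omega(G)$ for the number of components of $G$. A set $S$ is a *cutset* if $\omega(G-S)\ge2$. The graph $G$ is *$t$-tough* if $|S|\ge t\,\omega(G-S)$ for every cutset $S$. The *toughness* of a noncomplete graph is the largest such $t$.

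A cycle $C$ is *extendable* if some cycle has vertex set $V(C)\cup\{w\}$ with $w\notin V(C)$. A graph is *cycle extendable* if all its non-Hamiltonian cycles are extendable. It is *fully cycle extendable* if, in addition, every vertex lies in a triangle.

### Previous results

Hendry [11] conjectured in 1990 that Hamiltonian chordal graphs are fully cycle extendable. This holds for planar graphs [13], interval graphs [2, 6], split graphs [2] and spider intersection graphs [1]. Lafond and Seamone [16] disproved it in general, and asked whether it can be rescued by assuming strong chordality, high connectivity, or high toughness.

Rong, Li, Wang and Yang [20], and independently Lafond, Seamone and Sherkati [17], showed that the first two assumptions do not suffice. To my knowledge, the third question has remained open.

> **Question** [16, Question 4.4]. Does there exist $t>1$ such that every $t$-tough Hamiltonian chordal graph is fully cycle extendable?

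Toughness is known to force Hamiltonicity in chordal graphs. Chen, Jacobson, Kézdy and Lehel [7] proved that toughness 18 suffices. This was lowered to 10 by Kabela and Kaiser [14], to 5 by Huang [12], and to 2 by Chen and Tang [8]. The last three results give Hamiltonian-connectedness. Bauer, Broersma and Veldman [4] showed that no constant below $7/4$ suffices.

These theorems do not answer the question. Extending $C$ requires a Hamiltonian cycle in an induced subgraph $G[V(C)\cup\{w\}]$, and induced subgraphs do not inherit toughness.

### New results

**Theorem 1.** *Let $G$ be a 3-tough chordal graph, and let $P$ be a non-Hamiltonian path with distinct ends $u,v$. Then for some $w\notin V(P)$ there is a $u$–$v$ path with vertex set $V(P)\cup\{w\}$.*

Applying this to a cycle minus an edge, to a single edge, and repeatedly to a shortest path gives the following.

**Corollary 2.** *Every 3-tough chordal graph on $n\ge3$ vertices is fully cycle extendable, and each extension can be required to keep any one prescribed edge of the cycle. Moreover, distinct vertices $u,v$ are joined by paths of all lengths from $\operatorname{dist}(u,v)$ to $n-1$.*

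The original counterexamples to Hendry's conjecture have toughness 1. The next result gives much tougher ones.

**Theorem 3.** *For every $t<7/4$ and all integers $k,r\ge1$, there is a $k$-connected, $t$-tough, Hamiltonian strongly chordal graph with a cycle $C$ such that $C$ misses exactly $r+1$ vertices and every cycle whose vertex set properly contains $V(C)$ is Hamiltonian.*

So the optimal constant in the question lies in $[7/4,3]$. I do not determine it, and I do not improve the constant 2 of [8] for Hamiltonicity alone.

Finally, the hypothesis of Theorem 1 can be tested efficiently. Computing toughness is NP-hard in general [5] and polynomial for interval graphs [15] and split graphs [21]. The chordal case is listed as open in the survey [3].

**Theorem 4.** *The toughness of a chordal graph can be computed in polynomial time.*

The proof of Theorem 1 uses no earlier Hamiltonicity theorem. It applies Pósa's rotation method [18] to a lexicographically optimal cycle, inside an induction on the elimination tree. Theorem 3 combines the graphs of [20] with the method of [4]. Theorem 4 rests on a weighted form of a construction that Chen and Tang [8, Lemma 3.1] use for toughness 2.

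## 2. Elimination trees

Let $H$ be a connected chordal graph. By Dirac's theorem on simplicial vertices [9], $H$ has a *perfect elimination ordering* $<$ ending at any prescribed vertex. This means that the set $N^+(v)$ of neighbours later than $v$ is a clique for every $v$. For a vertex set $X$, put $N^+(X)=\bigcup_{v\in X}N^+(v)$.

Deleting a simplicial vertex preserves connectedness, so every vertex except the last has a later neighbour. Call the earliest vertex of $N^+(v)$ the *parent* of $v$. This defines the *elimination tree*, rooted at the last vertex.

Each vertex counts as its own ancestor and descendant, and $D_y$ denotes the set of descendants of $y$. Two vertices are *comparable* if one is an ancestor of the other. A member of a set is *maximal* if it has no proper ancestor in that set.

If $z\in N^+(v)$ is not the parent $p$ of $v$, then $z\in N^+(p)$. Iterating gives two standard facts.

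* **(T1)** Every vertex of $N^+(v)$ is a proper ancestor of $v$.
* **(T2)** If $z\notin D_y$ has a neighbour in $D_y$, then $z\in N^+(y)$.

**Lemma 5.**

1. *If $X$ is independent, its vertices lie in distinct components of $H-N^+(X)$.*
2. *For every $S\subseteq V(H)$ there is an independent set $X$ with $|X|=\omega(H-S)$ and $N^+(X)\subseteq S$.*

*Proof.* For (1), the set $X$ is disjoint from $N^+(X)$. By (T2), the component containing $x\in X$ lies in $D_x$, so $x$ is its last vertex. For (2), take the last vertex of each component of $H-S$. ∎

## 3. The main lemma

Throughout this section, $H$ is a connected chordal graph with a perfect elimination ordering, and $C$ is a cycle of $H$ that is not extendable.

Order the edges of $H$ by their earlier ends, breaking ties by their later ends. Denote this order by $\prec$, and give the $i$-th edge weight $2^i$. Extendability depends only on the vertex set of a cycle, so we assume that **$C$ has maximum weight among the cycles on $V(C)$**. This has the following consequence.

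* **(E)** No cycle $C'$ on $V(C)$ has an edge $f\notin E(C)$ that is $\prec$-larger than every edge of $E(C)\setminus E(C')$.

We call the edges of $C$ *$C$-edges*, and we call consecutive vertices of $C$ *$C$-neighbours*. A vertex is *active* if it lies on $C$ and has a later $C$-neighbour.

* **(A1)** If $y$ is active, then $N^+(y)\subseteq V(C)$.
* **(A2)** If $z\in V(C)$ is not active, then both its $C$-neighbours are active proper descendants of $z$.

To see (A1), let $y'$ be a later $C$-neighbour of $y$. A vertex of $N^+(y)\setminus V(C)$ would be adjacent to both $y$ and $y'$, and inserting it between them would extend $C$. Fact (A2) follows from (T1).

An edge *leaves* $D_y$ if exactly one of its ends is in $D_y$. By (T1), that end is the earlier one. Let $e(y)$ be the number of $C$-edges leaving $D_y$. This number is even. Define

$$g(y)=\max\bigl\{\,3|X|-|N^+(X)\cap D_y| \;:\; X\subseteq D_y\text{ independent}\,\bigr\}.$$

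**Lemma 6.** *Every active vertex $y$ satisfies $g(y)\ge e(y)+1$.*

*Proof.* We use induction, and assume the lemma for all active proper descendants of $y$.

### Step 1. A counting inequality

A *system* is a set $M$, possibly empty, of pairwise incomparable active proper descendants of $y$. For a system $M$, define:

* $W=\bigcup_{m\in M}D_m$;
* $S=N^+(M)\cap D_y$;
* $S_2$, the set of vertices of $S$ with both $C$-neighbours in $W$;
* $\ell$, the number of $C$-edges leaving $D_y$ whose end in $D_y$ is not in $W$;
* $\delta=0$ if $D_y=W\cup S$, and $\delta=1$ otherwise.

By (A1), $S\subseteq V(C)$. By (T1) and (T2), the sets $D_m$ are disjoint with no edges between them, and $S$ consists exactly of the vertices of $D_y\setminus W$ that have a neighbour in $W$.

Call $M$ *closed* if every vertex of $S$ has a $C$-neighbour in $W$. Put

$$\sigma(M)=|M|+|S_2|+3\delta-\ell .$$

We claim that every closed system satisfies

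$$g(y)\ge e(y)+\sigma(M). \tag{1}$$

There are $|S|+|S_2|$ edges of $C$ between $W$ and $S$, and $e(y)-\ell$ between $W$ and the complement of $D_y$. Hence

$$\sum_{m\in M}e(m)=|S|+|S_2|+e(y)-\ell .$$

For each $m\in M$ choose a set attaining $g(m)$, and let $X$ be the union of these sets. Then $X$ is independent, and induction gives

$$3|X|-|N^+(X)\cap D_y|\ \ge\ \sum_{m\in M}\bigl(e(m)+1\bigr)-|S|\ =\ e(y)+|M|+|S_2|-\ell .$$

If $\delta=1$, let $v$ be the last vertex of $D_y\setminus(W\cup S)$. It has no neighbour in $W$, and $N^+(v)\cap D_y\subseteq S$. We have already subtracted all of $|S|$, so adding $v$ to $X$ raises the lower bound by 3. This proves (1).

**It therefore suffices to find a closed system with $\sigma\ge1$.**

### Step 2. Reduction to a single active child

First let $M$ consist of the maximal members of the set of active proper descendants of $y$. Then $W$ contains every active proper descendant of $y$. So the vertices of $S\setminus\{y\}$ are inactive, and by (A2) they lie in $S_2$. Also, $\ell\in\{1,2\}$ is the number of later $C$-neighbours of $y$.

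Suppose that $y\in S$, say $y\in N^+(m)$ with $m\in M$. We show that $\ell=1$. Otherwise both $C$-neighbours $k,k'$ of $y$ are later than $y$, so they are adjacent. The edge $kk'$ is not on $C$, because $C$ also contains $m$. Let $m'$ be a later $C$-neighbour of $m$. Then $m'\ne y$, and $m'$ is adjacent to $y$ because $N^+(m)$ is a clique.

Replace the subpath $k\,y\,k'$ by $kk'$, and insert $y$ between $m$ and $m'$. The new edge $kk'$ is larger than each of $yk$, $yk'$ and $mm'$. This contradicts (E).

Thus, if $y\in S$, then $y$ has an earlier $C$-neighbour, which is active and so lies in $W$. It follows that $M$ is closed.

If $\delta=1$, then $\sigma(M)\ge3-2=1$. If $\delta=0$, then $y\in S$, so $\ell=1$ and $M\neq\varnothing$. In this case $\sigma(M)\ge1$ unless $|M|=1$ and $S=\{y\}$. We may therefore assume that

$$D_y=D_x\cup\{y\}\quad\text{for an active child $x$ of $y$.}$$

Put $L=D_x\setminus\{x\}$. We now construct a different system, contained in $L$.

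### Step 3. Rotations

We consider paths with vertex set $V(C)$, each with a specified first vertex.

A *seed* is a path $C-bk$, directed from $b$ to $k$, where $bk$ is a $C$-edge with $b\in L$ and $k\notin D_y$.

Suppose that $P=a\cdots z^-z\cdots k$, where $a\in L$, $z\in N^+(a)\cap D_y$, and the predecessor $z^-$ of $z$ is not $a$. The *rotation* of $P$ at $z$ is the path

$$z^-\cdots a\,z\cdots k$$

obtained by adding $az$ and deleting $z^-z$.

A path is *reachable* if it arises from a seed by zero or more rotations. Let $R$ be the set of first vertices of reachable paths. Every deleted edge, including the one deleted to form the seed, has an end in $R$. So the definitions give the following.

* **(R1)** A $C$-edge with no end in $R$ lies on every reachable path.
* **(R2)** If a reachable path starts at $r\in L$, and $z\in N^+(r)\cap D_y\cap V(C)$, then the predecessor of $z$ on that path lies in $R$.

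**Claim A.** $R\subseteq L$.

*Proof.* Suppose not. Then there is a sequence $P_0,\dots,P_j$, beginning with a seed, in which $P_i$ is the rotation of $P_{i-1}$ at $z_i$, and whose first vertices satisfy $a_0,\dots,a_{j-1}\in L$ and $a_j\notin L$. All these paths end at the same vertex $k$. Since $k\notin D_y$ is adjacent to $a_0$, (T2) gives $k\in N^+(x)\cap N^+(y)$.

The vertex $a_j$ is adjacent to $z_j\in D_y$, so $a_j\in\{x,y\}\cup N^+(y)$. Hence $f=a_jk$ is an edge of $H$, and $P_j+f$ is a cycle on $V(C)$.

The $C$-edges missing from $P_j$ are among

$$a_0k,\ a_1z_1,\ \dots,\ a_jz_j .$$

All but the last of these have an end earlier than $x$, whereas $f$ does not. So they are smaller than $f$. The last is also smaller than $f$, since $z_j\le y<k$.

Thus $f$ is not one of the missing edges. It is not on $P_j$ either, so $f\notin E(C)$. The cycle $P_j+f$ contradicts (E). ∎

From now on, let $M$ consist of the maximal members of the set of active vertices in $\bigcup_{r\in R}D_r$. The symbols $W,S,S_2,\ell,\delta$ refer to this system. By Claim A, $W\subseteq L$. Also, $W$ contains every active descendant of a member of $R$.

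**Claim B.** *The system $M$ is closed. Moreover, every vertex of $S$ that is a descendant of a member of $R$ lies in $S_2$.*

*Proof.* Let $z\in S$. If $z$ is a descendant of a member of $R$, then $z$ is inactive, since $z\notin W$. By (A2), $z\in S_2$.

Otherwise choose $m\in M$ adjacent to $z$, and $r\in R$ with $m\in D_r$. Since $z\notin D_r$, (T2) gives $z\in N^+(r)$. Take a reachable path starting at $r$. If neither $C$-neighbour of $z$ were in $R$, then by (R1) both $C$-edges at $z$ would lie on this path, contradicting (R2).

So $z$ has a $C$-neighbour $r'\in R$. As $z\notin D_{r'}$, we have $r'<z$. Therefore $r'$ is active and lies in $W$. ∎

If a $C$-edge leaves $D_y$ from $b\in L$, then $b$ is active and starts a seed. Hence

$$\text{every $C$-edge leaving $D_y$ has its earlier end in $W\cup\{x,y\}$.} \tag{2}$$

By Step 2, $y$ has exactly one later $C$-neighbour, so $\ell\le3$. If $\ell=3$, then $M\ne\varnothing$, because $e(y)$ is even. Consequently $\sigma(M)\ge1$ whenever $\delta=1$.

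### Step 4. The case $D_y=W\cup S$

Now $x,y\in S$, so each of them has a $C$-neighbour in $W$. Each is also active. Let $x'$ and $y'$ be their respective later $C$-neighbours. The two $C$-neighbours of $y$ are $y'$ and a vertex of $W$, so $x'\ne y$. Hence $x',y'\in N^+(y)$ and $\ell=2$.

**Claim C.** *No vertex of $R$ is adjacent to both $x$ and $y$.*

*Proof.* Suppose that $r\in R$ is adjacent to both, and let $P$ be a reachable path from $r$ to a vertex $k$. By (R1), $P$ contains $xx'$ and $yy'$. By (R2), $x'$ follows $x$ on $P$, and $y'$ follows $y$. So

$$P=r\cdots p\,p'\cdots q\,q'\cdots k,\qquad\text{where }\{p,q\}=\{x,y\}$$

and possibly $q'=k$.

As in Claim A, $k$ is adjacent to both $x$ and $y$. The vertices $p',q'$ are distinct members of the clique $N^+(y)$. Hence

$$r\cdots p\;k\cdots q'\;p'\cdots q\;r$$

is a cycle on $V(C)$.

Its edge $p'q'$ is not on $P$ and has no end in $R$, so by (R1) it is not on $C$. Every $C$-edge missing from the new cycle has an end in $R\cup\{x,y\}\subseteq D_y$, and is therefore smaller than $p'q'$. This contradicts (E). ∎

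We have $\sigma(M)=|M|+|S_2|-2$, so we may assume that $|M|+|S_2|\le2$.

Choose $m_1,m_2\in M$ adjacent to $x$ and $y$ respectively. Let $r_i$ be a maximal member of $R$ with $m_i\in D_{r_i}$. By (T2), $r_1$ is adjacent to $x$ and $r_2$ is adjacent to $y$. By Claim C, $r_1\neq r_2$. Being maximal, they are incomparable, so $m_1\ne m_2$. Thus

$$M=\{m_1,m_2\},\qquad S_2=\varnothing .$$

Claim B now gives $R\cap S=\varnothing$, so $R\subseteq W$. In particular $r_i=m_i$, and so $m_1,m_2\in R$.

Let $\beta$ be the earliest vertex of $S$. Then $\beta\le x$. All proper descendants of $\beta$ lie in $W$, so its children belong to $M$. Exactly one $C$-neighbour of $\beta$ lies in $W$, and that neighbour is earlier than $\beta$. The other $C$-neighbour $\beta'$ must be later. Thus $\beta$ is active and has one or two children.

*Suppose that $\beta$ has two children.* Then $\beta$ is adjacent to both $m_1$ and $m_2$. Since $m_2$ is adjacent to $y$, Claim C gives $\beta\ne x$. By (2), $\beta'\in D_y$, and hence $\beta'\in S$. So for some $i$, both $\beta$ and $\beta'$ lie in $N^+(m_i)$.

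Neither $\beta$ nor $\beta'$ is in $R$. By (R1), they are consecutive on a reachable path starting at $m_i$. Whichever comes second has its predecessor outside $R$, contradicting (R2).

*So $\beta$ has exactly one child.* Replace that child by $\beta$ in $M$. This gives a system $M'$ of size two with $W'=W\cup\{\beta\}$. Its set $S'$ is contained in $S\setminus\{\beta\}$, so $M'$ is closed.

* If $\beta'\in D_y$, then $\beta'\in S'$ has two $C$-neighbours in $W'$, namely $\beta$ and a vertex of $W$. So $\sigma(M')\ge2+1-2=1$.
* If $\beta'\notin D_y$, then $\beta\beta'$ was counted by $\ell$ and is no longer counted. So $\sigma(M')\ge2-1=1$.

This completes the proof of Lemma 6. ∎

## 4. Proof of Theorem 1

Suppose that $P$ has no extension of the required kind. Since $G$ is 3-tough, it is connected. Choose $\rho\notin V(P)$ and a perfect elimination ordering of $G$ ending at $\rho$.

Form $H$ from $G$ by adding three vertices:

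* a vertex $s$ adjacent to all of $V(G)$;
* a vertex $s_1$ adjacent only to $s$ and $u$;
* a vertex $s_2$ adjacent only to $s$ and $v$.

Put $s_1,s_2$ at the start of the ordering, and put $s$ immediately before $\rho$. This is a perfect elimination ordering of $H$, so $H$ is chordal.

The path $P$ and the path $u\,s_1\,s\,s_2\,v$ together form a cycle. Every cycle containing $s_1$ and $s_2$ contains the latter path. So an extension of this cycle would give an extension of $P$, and the cycle is not extendable. Let $C$ be a maximum-weight cycle on the same vertex set, as in Section 3. The vertices $s_1,s_2$ are active leaves of the elimination tree of $H$. The vertices $s,\rho$ are not active.

Let $M$ be the set of maximal active vertices of $H$, and put $S=N_H^+(M)$. By (A1) and (T1), $S$ consists of inactive vertices of $C$. By (A2), each of them has both $C$-neighbours in $\bigcup_{m\in M}D_m$. Therefore

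$$\sum_{m\in M}e(m)=2|S| .$$

Let $X$ be the union of sets attaining $g(m)$ for $m\in M$. Then $X$ is independent and contains neither $s$ nor $\rho$. Also $\rho\notin N_H^+(X)$, by (T2) and because $\rho\notin S$. Lemma 6 gives

$$3|X|-|N_H^+(X)|\ \ge\ \sum_{m\in M}\bigl(e(m)+1\bigr)-|S|\ =\ |S|+|M| . \tag{3}$$

The right side is at least 5. Indeed, if $M\subseteq\{s_1,s_2\}$, then $M=\{s_1,s_2\}$ and $S=\{u,v,s\}$. Otherwise $M$ contains a vertex $m$ of $G$. By (A1), $m$ is not adjacent to $\rho$. Lemma 5(1), applied to $\{m,\rho\}$, shows that $N_G^+(m)\subseteq S$ is a cutset of $G$. Toughness then gives $|S|\ge6$.

If $X\subseteq\{s_1,s_2\}$, the left side of (3) is at most 3. Hence $Y=X\cap V(G)$ is nonempty. We have $|Y|\ge|X|-2$. Since $s\in N_H^+(X)$, we also have $|N_G^+(Y)|\le|N_H^+(X)|-1$. Thus

$$3|Y|-|N_G^+(Y)|\ \ge\ 5-6+1=0 .$$

The set $Y\cup\{\rho\}$ is independent, and $\rho$ has no later neighbours. By Lemma 5(1), deleting the at most $3|Y|$ vertices of $N_G^+(Y)$ from $G$ leaves at least $|Y|+1\ge2$ components. This contradicts 3-toughness. ∎

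## 5. Proof of Theorem 3

A vertex is *simple* if the closed neighbourhoods of its neighbours are linearly ordered by inclusion. By Farber [10], a graph is strongly chordal exactly when all its vertices can be removed by repeatedly deleting a simple vertex. The class is closed under adding true twins and universal vertices [20, Observation 3.1].

We use the following result of Rong, Li, Wang and Yang [20, proof of Theorem 1.1 for $k=0$].

> For each $r\ge1$ there is a Hamiltonian strongly chordal graph $F$ with a cycle $Z$ such that $Z$ misses exactly $r+1$ vertices, and every cycle whose vertex set properly contains $V(Z)$ is Hamiltonian. The cycle $Z$ contains a vertex $v$ of degree two in $F$, whose neighbours $p,q$ are adjacent.

**Construction.** Let $B$ be the six-vertex graph consisting of a path $x\,a\,a'x'$, a vertex $d$ adjacent to $a$ and $a'$, and a vertex $c$ adjacent to the other five. For $n\ge1$, construct $G_n$ as follows.

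1. Take $F-v$ and $2n$ disjoint copies of $B$.
2. Make $p$, $q$ and all copies of $c$ and $d$ into a clique $Q$.
3. Add a set $K$ of $n$ universal vertices.

In each copy of $B$, the vertices $x,x',a,a'$ can be deleted in this order as simple vertices. What remains is $F$ with $v$ replaced by a clique of true twins, together with universal vertices. So $G_n$ is strongly chordal.

**Cycles.** Pair up the copies of $B$, and assign a different vertex $z\in K$ to each pair. The pair and $z$ are covered by the path

$$d\,c\,x'a'a\,x\;z\;x\,a\,a'x'c\,d,$$

whose two halves lie in the two copies. Join these $n$ paths into a single path using edges of $Q$. Substituting it for $v$ in a Hamiltonian cycle of $F$ shows that $G_n$ is Hamiltonian. Substituting it for $v$ in $Z$ gives a cycle $C$ that misses exactly $r+1$ vertices.

Let $C'$ be a cycle with $V(C')\supseteq V(C)$. In each copy of $B$, some edge of $C'$ joins $\{x,a,a',x'\}$ to $K$. Otherwise $C'$ would contain the path $a\,x\,c\,x'a'$, and then either $aa'$ or both $ad$ and $a'd$. Both possibilities close a cycle inside that copy.

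These $2n$ edges exhaust the degrees of $K$ in $C'$. Hence $C'$ can enter $V(F)\setminus\{v,p,q\}$ only through $p$ and $q$. It follows that $C'$ covers its vertices in $F-v$ by a single $p$–$q$ path. Adding $v$ gives a cycle of $F$ containing $V(Z)$. Therefore either $V(C')=V(C)$ or $C'$ is Hamiltonian.

**Toughness.** Every cutset $S$ of $G_n$ contains $K$. At most $|V(F)|$ components of $G_n-S$ meet $Q\cup V(F-v)$. Every other component lies within the path $x\,a\,a'x'$ of one copy of $B$.

Suppose that a copy contains $j$ such components and $h$ vertices of $S$. Clearly $j\le2$. If $j\ge1$, then $c\in S$, and $h\ge2$ because $B-c$ is connected. If $j=2$, then $S$ also contains $a$ or $a'$. Deleting only $c$ and one of these creates just one such component, so $h\ge3$.

In all cases $\tfrac74 j\le h+\tfrac12$. Summing over the $2n$ copies and using $|K|=n$ gives

$$\tfrac74\bigl(\omega(G_n-S)-|V(F)|\bigr)\le|S| .$$

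Since $|S|\ge n$, we obtain

$$\frac{\omega(G_n-S)}{|S|}\le\frac47+\frac{|V(F)|}{n}.$$

For large $n$, the graph $G_n$ is therefore $t$-tough and $k$-connected. ∎

## 6. Proof of Theorem 4

We may assume that $G$ is connected and not complete, with $n$ vertices. A perfect elimination ordering can be found in polynomial time. Fix one.

**Lemma 7.** *Given nonnegative rational vertex weights $\pi$, one can compute*

$$\max\{\pi(X)-|N^+(X)| : X\text{ independent}\}$$

*in polynomial time.*

*Proof.* We change the weights so that the independence constraint can be dropped. This is the weighted form of [8, Lemma 3.1] mentioned in the introduction.

For a vertex $y$ and a set $A\subseteq N^+(y)$, let

$$f_y(A)=\max\bigl\{\pi(X)-|N^+(X)\cap D_y| : X\subseteq D_y\text{ independent},\ N^+(X)\subseteq D_y\cup A\bigr\}.$$

Define $\tilde f_y(A)$ in the same way, but with weights $w$ in place of $\pi$ and without requiring $X$ to be independent. We choose $w$ from the leaves upwards so that $\tilde f_y=f_y$ for all $y$.

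Suppose this has been done for the proper descendants of $y$. For $U\subseteq N^+(y)\cup\{y\}$ and $A\subseteq N^+(y)$, put

$$h(U)=\sum_{x\text{ child of }y}f_x\bigl(U\cap N^+(x)\bigr),\qquad b(A)=\max\bigl\{h(A),\ h(A\cup\{y\})-1\bigr\}.$$

The sets $D_x$, for children $x$ of $y$, have no edges between them. So in both maximization problems, the best value over sets $X$ avoiding $y$ is $b(A)$. The two terms correspond to forbidding $y\in N^+(X)$ and to allowing it at cost 1.

A set containing $y$ is feasible only when $A$ equals $A^*=N^+(y)$. If such a set is independent, then $y\notin N^+(X)$. Therefore $f_y(A)=\tilde f_y(A)=b(A)$ for $A\ne A^*$, and for $w(y)\ge0$ we have

$$f_y(A^*)=\max\{b(A^*),\ \pi(y)+h(A^*)\},\qquad \tilde f_y(A^*)=b(A^*)+w(y).$$

These agree if we set

$$w(y)=\max\{0,\ \pi(y)+h(A^*)-b(A^*)\}.$$

Computing $w(y)$ requires two values of $\tilde f_x$ for each child $x$. Each value $\tilde f_x(A)$ is found by the standard minimum-cut reduction for selection problems [19]. Let

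$$I=\{v\in D_x: N^+(v)\subseteq D_x\cup A\}.$$

Build a network on a source, a sink, the set $I$ and a disjoint copy of $D_x$, with these arcs:

* from the source to each $v\in I$, with capacity $w(v)$;
* from each $v\in I$ to the copy of each vertex of $N^+(v)\cap D_x$, with infinite capacity;
* from each copied vertex to the sink, with capacity 1.

A minimum cut has capacity

$$\min_{X\subseteq I}\bigl(w(I\setminus X)+|N^+(X)\cap D_x|\bigr)=w(I)-\tilde f_x(A).$$

We have $0\le w\le\pi$, and a common denominator for $\pi$ is also one for $w$. So all numbers have polynomial size. The required maximum is $\tilde f_\rho(\varnothing)$, where $\rho$ is the root, and it is obtained with $O(n)$ minimum-cut computations. ∎

For rational $t>0$, Lemma 5 gives

$$\mu(t):=\max_{S\text{ cutset}}\bigl(t\,\omega(G-S)-|S|\bigr)=\max_{\substack{X\text{ independent}\\ |X|\ge2}}\bigl(t|X|-|N^+(X)|\bigr).$$

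Fix an integer $\Lambda>(t+1)n$. For each pair of nonadjacent vertices, apply Lemma 7 with weight $t+\Lambda$ on that pair and weight $t$ elsewhere. Since $t|X|-|N^+(X)|$ always lies in $[-n,tn]$, every optimal set contains the pair. Subtracting $2\Lambda$ and maximizing over all pairs gives $\mu(t)$.

The toughness of $G$ is the largest fraction $t=a/b$, with integers $1\le a,b\le n$, for which $\mu(t)\le0$. It can therefore be computed in polynomial time. ∎

The value $\mu(1)$ is the *scattering number*, so this is also computable in polynomial time for connected chordal graphs.
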